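\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}

\title{Stochastic maximum principle for obstacle problems and for SPDEs with an arbitrary maximal monotone drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We establish Pontryagin's principle for a controlled stochastic reaction-diffusion equation whose reaction term contains an arbitrary maximal monotone graph. Obstacles, logarithmic potentials and discontinuous terms are included. The space dimension and the control set are arbitrary, and the cost may involve point values of the state. The noise is additive and may consist of a single Brownian motion. Without noise the state is not a differentiable function of the control. We show that noise restores differentiability at every adapted control. The adjoint process is given explicitly by a Brownian motion killed on the contact set and weighted by local times. The noise is allowed to vanish on a polar set, and this condition is sharp.
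\end{abstract}

\section{Introduction}

Pontryagin's principle states that an optimal control minimizes, at almost every time, a Hamiltonian formed with the optimal trajectory and an adjoint state. For It\^o equations in finite dimension its general form is due to Peng \cite{Pe}. For stochastic partial differential equations (SPDEs) it goes back to Bensoussan \cite{Be} and to Hu and Peng \cite{HP}. Controlled diffusion coefficients were treated in \cite{DM,FHT,LZ,SW}, with a Lipschitz nonlinearity.

Fuhrman and Orrieri \cite{FO} replaced the Lipschitz condition by dissipativity, for additive noise and for costs that may depend on point values. Their reaction term is of class $C^1$ with polynomial growth, and for the Laplacian their assumptions require $d\le3$. The recent papers \cite{CFVZ,SS} treat monotone drifts under growth conditions that again exclude obstacles and singular potentials.

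Dissipativity alone suffices to solve the state equation. The purpose of this paper is to show that, in the presence of noise, it also suffices for the maximum principle. We consider
\begin{equation}\label{state}
\begin{cases}
dX\in\big[\Delta X-\beta(X)+f(t,\xi,X,u(t))\big]\,dt+B\,dW &\text{in }(0,T]\times\cO,\\
X=0\ \text{ on }\partial\cO,\qquad X(0)=x_0,
\end{cases}
\end{equation}
where $\cO\subset\R^d$ is a bounded domain, $f$ is a smooth term of the type allowed in \cite{FO}, and $\beta$ is \emph{any} maximal monotone graph in $\R\times\R$ with a nontrivial domain. If $\beta$ is the subdifferential of the indicator of $[0,\infty)$, then \eqref{state} is the stochastic obstacle problem. With white noise on an interval it is the reflected equation of Nualart and Pardoux \cite{NP}.

For $B=0$ this is the control of a variational inequality, where the difficulty is classical. The solution of an obstacle problem has directional derivatives \cite{Mi,Ch,BC}, but they are not linear in the direction. The cause is the biactive set, where the solution touches the obstacle without being pushed by it. Regularization yields optimality conditions in which the adjoint state is only partly identified \cite{Ba,BT}. The sharper condition of strong stationarity can fail under control constraints \cite{Wa}.

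We have three main results. Theorem \ref{thm1} is the maximum principle for \eqref{state}, in its usual form and with an explicit adjoint process. Theorem \ref{thm2} says that the state and the cost have linear first variations at every adapted control. Both hold as soon as the set of points of $\cO$ where the noise vanishes is polar. Theorem \ref{thm3} shows that polarity cannot be weakened. We know of no earlier maximum principle for a stochastic obstacle problem in which the adjoint process is identified, even for white noise on an interval.

Lipschitz maps are differentiable almost everywhere with respect to a Gaussian measure, so some smoothing is to be expected. However, the control depends on the noise, and it could steer the state into the exceptional set. For degenerate noise the control cannot be removed by Girsanov's theorem. The main new step, Proposition \ref{robust}, shows that such steering is impossible: if the state touches the obstacle on a given compact set, then almost surely all nearby solutions touch it at a common point of that set. To prove it we stop just before the first contact and compare the state with two solutions that are uncontrolled from that time on and have equivalent laws. The singularities of $\beta$ inside its domain are handled by local times of the state along a fixed curve.

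Some ingredients have precedents. For finite systems of reflected diffusions, Deuschel and Zambotti \cite{DZ} represented the derivative of the flow by a random walk killed at contacts, and our kernel is a continuum analogue of theirs. Malliavin differentiability of the reflected equation with white noise was studied in \cite{DMP}. Local times appear in the adjoint process of finite dimensional nondegenerate equations with irregular drift \cite{MT,BLKM}. Lemma \ref{averaging} is an averaging estimate of Davie's type \cite{Da}, and the use of the John--Nirenberg inequality in such estimates is taken from \cite{Le}. As in \cite{FO}, the noise is additive and uncontrolled. We do not treat controlled diffusion coefficients.

Section \ref{sprel} contains the assumptions and the construction of the state. The results are stated in Section \ref{smain} and illustrated in Section \ref{sex}. Section \ref{ssing} studies contacts and local times. Theorems \ref{thm2}, \ref{thm1} and \ref{thm3} are proved in Sections \ref{sspike}, \ref{sproof} and \ref{ssharp}, respectively.

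\section{Notations, assumptions and preliminaries}\label{sprel}

Let $\cO\subset\R^d$, $d\ge1$, be open, bounded and connected, with $C^2$ boundary. Put $Q=(0,T]\times\cO$ and $\partial_pQ=\bar Q\setminus Q$. Let $H=L^2(\cO)$, and let $E$ be the space of continuous functions on $\bar\cO$ that vanish on $\partial\cO$. Its dual $E'$ consists of the finite signed measures on $\cO$. We write $|\cdot|_q$ for the $L^q$ norm on $\cO$ or $\R$, $\|\cdot\|$ for the norm of $L^\infty(Q)$, and $\ball(\xi,\varrho)$ for a closed ball. The Dirichlet heat semigroup is $S(t)$, with kernel $S_t(\xi,\eta)$, and
\[
\square=\partial_t-\Delta,\qquad (S*h)(t)=\int_0^tS(t-r)h(r)\,dr .
\]

For $(t,\xi)\in Q$ let $\bP^{t,\xi}$ be the law of a Brownian motion $(\gamma_r)_{r\le t}$ with generator $\Delta$, run backward in time from $\gamma_t=\xi$. Let $\tau_\cO=\sup\{r\in[0,t]:\gamma_r\notin\cO\}$, with $\sup\emptyset=0$. Suppose that $w\in C(\bar Q)$ and $\square w=Vw+h$ in the sense of distributions, with $V,h$ bounded and Borel. For every stopping time $\tau\in[\tau_\cO,t]$ of the backward motion, the Feynman--Kac formula reads
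\begin{equation}\label{FK}
w(t,\xi)=\bE^{t,\xi}\Big[e^{\int_\tau^tV}\,w(\tau,\gamma_\tau)+\int_\tau^te^{\int_r^tV}\,h(r,\gamma_r)\,dr\Big],
\end{equation}
where $V$ is integrated along $\gamma$. Take $V=0$ and stop on entering $\{w\le M\}$, with $M$ a constant. This gives
\begin{equation}\label{maxp}
w\le M\text{ on }\partial_pQ,\quad \square w\le0\text{ a.e. on }\{w>M\}\quad\Longrightarrow\quad w\le M .
\end{equation}
Both statements hold on any subinterval of $[0,T]$. A set is \emph{polar} if Brownian motion, from any starting point, almost surely does not visit it at a positive time.

Let $W$ be a cylindrical Wiener process on a separable Hilbert space $K$, defined on $(\Omega,\F,\mP)$, with augmented natural filtration $(\F_t)$. A \emph{control} is a progressive process with values in a separable metric space $U$. The cost is
\[
J(u)=\E\int_0^TL(t,X(t),u(t))\,dt+\E\,G(X(T)),
\]
and $(u,X)$ is an \emph{optimal pair} if $u$ minimizes $J$ and $X$ is its state.

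\subsection{Assumptions on the noise}

\begin{hp}\label{hpW}
$B\in\mathcal L(K,H)$, and the stochastic convolution $W_A(t)=\int_0^tS(t-r)B\,dW(r)$ is well defined in $H$ and has an $E$-continuous version.
\end{hp}

By Fernique's theorem $\|W_A\|$ has moments of all orders. The symbol $\Xi$ stands for a random variable of the form $C(1+\|W_A\|)^C$. The constant $C$ may change from line to line and does not depend on the control. For each $(t,\xi)\in Q$,
\begin{equation}\label{WA}
W_A(t,\xi)=\int_0^t\langle B^*S_{t-r}(\xi,\cdot),dW(r)\rangle_K\qquad\text{a.s.}
\end{equation}
Indeed, the integral over $[0,t-\delta]$ equals $S(\delta)W_A(t-\delta)(\xi)$. As $\delta\to0$, these Gaussian variables converge to $W_A(t,\xi)$ almost surely, hence in $L^2(\Omega)$.

The noise is \emph{active} at $\xi\in\cO$ if there is $k\in K$ such that $Bk\in L^\infty(\cO)$ and $Bk\ge1$ a.e. near $\xi$. Let $\Sigma$ be the relatively closed set of points of $\cO$ where it is not active.

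\begin{hp}\label{hppolar}
$\Sigma$ is polar.
\end{hp}

We call $\ball(\xi_0,\varrho)$ \emph{good} if $\ball(\xi_0,2\varrho)\subset\cO$ and some bounded function $Bk$ is at least $1$ a.e. on $\ball(\xi_0,2\varrho)$. All small balls around a point of $\cO\setminus\Sigma$ are good. For a good ball there is $\delta_0>0$ such that
\begin{equation}\label{nondeg}
|k|_K\,|B^*S_\delta(\xi,\cdot)|_K\ge S(\delta)Bk(\xi)\ge\tfrac12,\qquad \xi\in\ball(\xi_0,\varrho),\ 0<\delta\le\delta_0 .
\end{equation}

\subsection{Assumptions on the drift and on the cost}

\begin{hp}\label{hpf}
\begin{enumerate}
\item $\beta$ is a maximal monotone graph in $\R\times\R$. The interior $I=(a_-,a_+)$ of its domain is not empty, and $x_0\in E$ takes values in $\bar I$.
\item The function $f(\omega,t,\xi,\sigma,v)$ is jointly measurable, progressive in $(\omega,t)$, and of class $C^1$ in $\sigma\in\R$ with derivative $f'$. For some $c,C,\nu\ge0$,
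\[
f'\le c,\qquad |f|+|f'|\le C(1+|\sigma|^\nu).
\]
\item The map $F(t,x,v)=f(t,\cdot,x(\cdot),v)$ is continuous in $v\in U$ with values in $H$, for all $\omega$, $t$ and $x\in E$.
\end{enumerate}
\end{hp}

No growth or continuity is required of $\beta$. On $I$ it defines a locally finite Stieltjes measure $d\beta$. Let $\beta^0$ be its section of least modulus and $\beta_\lambda$ its Yosida approximation. We recall from \cite{Br} that $\beta_\lambda$ is nondecreasing and Lipschitz, and that
\[
\beta_\lambda(\sigma)\in\beta\big(\sigma-\lambda\beta_\lambda(\sigma)\big)\ \text{ on }\R,\qquad |\beta_\lambda|\le|\beta^0|\ \text{ and }\ \beta_\lambda\to\beta^0\ \text{ on }I .
\]
In particular $\beta'_\lambda(\sigma)\,d\sigma\to d\beta$ vaguely on $I$. We put $\beta_\lambda'=0$ where the derivative does not exist.

\begin{hp}\label{hpL}
The functions $L(\omega,t,x,v)$ and $G(\omega,x)$ are jointly measurable, $L$ is progressive in $(\omega,t)$ and continuous in $v$, and $G$ is $\F_T$-measurable in $\omega$. Both are Fr\'echet differentiable in $x\in E$, with
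\[
|L|+|G|+|D_xL|_{E'}+|D_xG|_{E'}\le C(1+|x|_\infty^\nu).
\]
All the measures $D_xL$ and $D_xG$ are absolutely continuous with respect to one finite deterministic measure $m$ on $\cO$ with $m(\Sigma)=0$.
\end{hp}

By Pettis' theorem the derivatives are strongly measurable in $L^1(m)$, so they have jointly measurable densities.

\subsection{The state equation}

Let $\mathcal Z$ be the set of $Z\in C(\bar Q)$ with $Z(\partial_pQ)\subset\bar I$. Let $\Phi_\lambda(Z)$ be the unique continuous solution of $X=Z-S*\beta_\lambda(X)$. For one obstacle, part (i) of the next lemma is in \cite{NP}.

\begin{lemma}\label{phi}
\begin{enumerate}
\item[(i)] For $Z\in\mathcal Z$, the functions $\Phi_\lambda(Z)$ converge uniformly, as $\lambda\to0$, to a function $\Phi(Z)$ with values in $\bar I$. The map $\Phi$ is nonanticipative, and $\|\Phi(Z)-\Phi(Z')\|\le2\|Z-Z'\|$.
\item[(ii)] Let $X=\Phi(Z)$ and $X'=\Phi(Z')$, where $Z-Z'=S*h$ with $h$ bounded. Let $w\ge0$ be continuous on $[s,s']\times\bar\cO$, with $\square w$ bounded. If $X(s)-X'(s)\le w(s)$ and $\square w\ge h$ a.e. on $\{X-X'>w\}$, then $X-X'\le w$ on $[s,s']\times\bar\cO$.
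\end{enumerate}
\end{lemma}

\begin{proof}
Write $X_\lambda=\Phi_\lambda(Z)$ and $X'_\lambda=\Phi_\lambda(Z')$.

(i) Put $y=(X_\lambda-Z)-(X'_\lambda-Z')$. Where $y>\|Z-Z'\|$ we have $X_\lambda>X_\lambda'$, hence $\square y\le0$. By \eqref{maxp} and symmetry, $\|y\|\le\|Z-Z'\|$. So each $\Phi_\lambda$ is $2$-Lipschitz, and it is nonanticipative.

It now suffices to prove convergence, and that the limit has values in $\bar I$, on a dense subset of $\mathcal Z$. Take $Z$ smooth with $Z(\partial_pQ)\subset[b_-,b_+]\subset I$, and put $M=\|\square Z\|+|\beta^0(b_-)|+|\beta^0(b_+)|+1$. If $\beta_\lambda$ takes the value $M$, say at $b$, then $b>b_+$ and $\square X_\lambda\le0$ on $\{X_\lambda>b\}$. Hence $X_\lambda\le b$. In any case $\beta_\lambda(X_\lambda)\le M$, and likewise $\beta_\lambda(X_\lambda)\ge-M$. In particular $X_\lambda$ stays within distance $\lambda M$ of $\bar I$.

Where $X_\lambda-X_{\lambda'}>(\lambda+\lambda')M$ we have $X_\lambda-\lambda\beta_\lambda(X_\lambda)>X_{\lambda'}-\lambda'\beta_{\lambda'}(X_{\lambda'})$. By monotonicity $\beta_\lambda(X_\lambda)\ge\beta_{\lambda'}(X_{\lambda'})$ there. Thus \eqref{maxp} gives $\|X_\lambda-X_{\lambda'}\|\le(\lambda+\lambda')M$.

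(ii) Let $\delta=\|X_\lambda-X\|+\|X'_\lambda-X'\|$ and $y=X_\lambda-X_\lambda'-w$. Then $y\le\delta$ on the parabolic boundary. Where $y>\delta$, both $X-X'>w$ and $X_\lambda>X'_\lambda$ hold, so $\square y\le0$. Hence $y\le\delta$, and we let $\lambda\to0$.
\end{proof}

For $h\in L^\infty(Q)$ we write, for each $\omega$,
\[
X[h]=\Phi\big(S(\cdot)x_0+W_A+S*h\big),\qquad X_\lambda[h]=\Phi_\lambda\big(S(\cdot)x_0+W_A+S*h\big).
\]
A \emph{forcing} is a progressive random field $h$ with $\|h\|<\infty$ a.s. For a forcing, $X[h]$ and $X_\lambda[h]$ are adapted and $E$-continuous. A \emph{solution} of \eqref{state} is an adapted $E$-continuous process with $X=X[F(\cdot,X,u)]$. This is the mild solution when $\beta$ is a continuous function on $\R$, and the solution of \cite{NP} in the reflected case.

\begin{prop}\label{wp}
Under Hypotheses \ref{hpW} and \ref{hpf}, equation \eqref{state} has a unique solution for each control, and $\|X\|\le\Xi$. If $\tilde X$ is the solution for another drift $\tilde f$ with the same constant $c$ and for a control $\tilde u$, then
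\begin{equation}\label{stab}
\|\tilde X-X\|\le e^{cT}\int_0^T|\tilde F(r,X(r),\tilde u(r))-F(r,X(r),u(r))|_\infty\,dr .
\end{equation}
\end{prop}

\begin{proof}
Call the integrand $\rho(r)$. Apply Lemma \ref{phi}(ii), in both orders, with $w(t)=\int_0^t(c|\tilde X(r)-X(r)|_\infty+\rho(r))\,dr$. This gives $|\tilde X-X|\le w$, and Gronwall's lemma yields \eqref{stab} and uniqueness. We used only that $\sigma\mapsto\tilde f-c\sigma$ is nonincreasing.

For existence, project the argument $\sigma$ of $f$ onto $[-n,n]$. The new drift is Lipschitz, so Lemma \ref{phi}(i) and Picard iteration give an adapted solution $X^{(n)}$. Compare it with $X[0]$ by \eqref{stab}. Since $\|X[0]\|\le\Xi$, we obtain $\|X^{(n)}\|\le\Xi$ uniformly in $n$. So, for each $\omega$, the sequence $X^{(n)}$ is eventually constant, and its limit solves \eqref{state}.
\end{proof}

\section{Statement of the main results}\label{smain}

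We first define the adjoint process. For a continuous function $y:[s,t]\to\bar I$ put
\[
\Lambda_{s,t}(y)=\liminf_{n\to\infty}\int_s^t\beta'_{1/n}(y_r)\,dr\quad\text{if }y([s,t])\subset I,\qquad \Lambda_{s,t}(y)=+\infty\quad\text{otherwise}.
\]
If $y$ stays in $I$ and has a continuous occupation density $a\mapsto\ell^a$ on $[s,t]$, then
\[
\Lambda_{s,t}(y)=\int_I\ell^a\,d\beta(a).
\]
By Proposition \ref{loctime}, this formula applies to almost all the paths used below that stay in $I$. Given a control $u$ with state $X$, and a path $\gamma$, put $y_r=X(r,\gamma_r)$ and
\[
M_{s,t}=1_{\{\gamma([s,t])\subset\cO\}}\exp\Big(\int_s^tf'(r,\gamma_r,y_r,u(r))\,dr-\Lambda_{s,t}(y)\Big)\in[0,e^{cT}].
\]
The weight vanishes if the path meets the \emph{contact set} $\{X\in\partial I\}$. Define
\[
R(t,s)\phi(\xi)=\bE^{t,\xi}[M_{s,t}\,\phi(\gamma_s)]=\int_\cO R_{t,s}(\xi,\eta)\phi(\eta)\,d\eta .
\]
The kernel $R_{t,s}$ is the free heat kernel multiplied by the expectation of $M_{s,t}$ over the Brownian bridge. It is jointly measurable and at most $e^{cT}$ times the free heat kernel. Set
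\[
\pi(s,\eta)=\int_\cO R_{T,s}(\xi,\eta)\,D_xG(X(T))(d\xi)+\int_s^T\!\!\int_\cO R_{t,s}(\xi,\eta)\,D_xL(t,X(t),u(t))(d\xi)\,dt .
\]
Then $|\pi(s)|_1\le\Xi$. The \emph{adjoint process} is a progressive $L^1(\cO)$-valued version of
\begin{equation}\label{adjoint}
p(s)=\E[\pi(s)\mid\F_s],\qquad s<T .
\end{equation}
This is the meaning we give to the formal backward problem
\[
\begin{cases}
-dp=\big[\Delta p+f'p-\beta'(X)p+D_xL\big]dt-q\,dW&\text{in }\{X\in I\},\\
p=0\ \text{ on }\{X\in\partial I\}\text{ and on }\partial\cO,\qquad p(T)=D_xG(X(T)).
\end{cases}
\]
The process $q$ does not enter the results. The Hamiltonian is
\[
\cH(t,x,v,p)=L(t,x,v)+\langle p,F(t,x,v)\rangle,\qquad \langle p,F\rangle=\int_\cO pF\,d\xi .
\]

\begin{thm}\label{thm1}
Assume Hypotheses \ref{hpW}--\ref{hpL}. Let $(u,X)$ be an optimal pair, and let $p$ be given by \eqref{adjoint}. Then, for almost every $(t,\omega)$,
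\begin{equation}\label{smp}
\cH(t,X(t),v,p(t))\ge\cH(t,X(t),u(t),p(t))\qquad\text{for all }v\in U .
\end{equation}
\end{thm}

The next theorem does not require optimality. Let $u,\tilde u$ be controls, let $s\in(0,T)$, and let $\phi$ be a progressive field bounded by a constant. Put $u^\eps=\tilde u$ on $[s,s+\eps]$ and $u^\eps=u$ elsewhere. Let $X^\eps$ and $J^\eps$ be the state and the cost for the control $u^\eps$ and the drift $f+\eps\phi$. Set
\begin{align*}
\delta^\eps F(t)&=F(t,X(t),u^\eps(t))-F(t,X(t),u(t))+\eps\phi(t),\\
\delta^\eps L(t)&=L(t,X(t),u^\eps(t))-L(t,X(t),u(t)),\\
Y^\eps(t)&=\int_0^tR(t,r)\,\delta^\eps F(r)\,dr .
\end{align*}

\begin{thm}\label{thm2}
Assume Hypotheses \ref{hpW}--\ref{hpL}. Then, as $\eps\downarrow0$:
\begin{enumerate}
\item[(a)] for all $t\in(0,T]$, $\xi\in\cO\setminus\Sigma$ and $j\ge1$,
\[
\E\,|X^\eps(t,\xi)-X(t,\xi)-Y^\eps(t,\xi)|^j=o(\eps^j);
\]
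\item[(b)] $\displaystyle J^\eps-J(u)=\E\int_0^T\big[\delta^\eps L(t)+\langle p(t),\delta^\eps F(t)\rangle\big]dt+o(\eps)$.
\end{enumerate}
\end{thm}

For $\tilde u=u$, the theorem says that the state has a linear derivative with respect to the forcing, and that $p$ is the gradient of the cost. This property determines $p$ uniquely.

\begin{thm}\label{thm3}
Let $\Sigma_0\neq\cO$ be a relatively closed subset of $\cO$ that is not polar. There are data satisfying Hypotheses \ref{hpW}, \ref{hpf} and \ref{hpL}, with $K=\R$, one obstacle and $\Sigma=\Sigma_0$, and an optimal pair for which \eqref{smp} fails.
\end{thm}

\begin{remark}
If $\beta\in C^1(\R)$, there is no contact set and $\beta_\lambda'\to\beta'$ locally uniformly. Section \ref{ssing} is then not needed, and Theorems \ref{thm1} and \ref{thm2} hold without any condition involving $\Sigma$. For the Laplacian this gives the maximum principle of \cite{FO} in every dimension, with an uncontrolled dissipative term of arbitrary growth.
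\end{remark}

\section{Examples}\label{sex}

\subsection{The noise}

For space-time white noise on an interval we have $K=H$ and $B=\mathrm{Id}$. Taking $k\equiv1$ shows that $\Sigma=\emptyset$. For $B=(-\Delta)^{-\alpha}$ in any dimension, Hypothesis \ref{hpW} holds when $\alpha$ is large enough \cite[Section 4]{FO}. Taking for $k$ multiples of the first eigenfunction shows that $\Sigma=\emptyset$ again.

For a noise $\sum_{i\le n}g_i(\xi)\,dW^i$ with $g_i\in C^2(\bar\cO)\cap E$, integration by parts gives
\begin{equation}\label{finite}
W_A=\sum_{i\le n}\big(g_iW^i+S*(W^i\Delta g_i)\big).
\end{equation}
So Hypothesis \ref{hpW} holds, and $\Sigma$ is the set of common zeros of the $g_i$ in $\cO$. One Brownian motion with a coefficient that does not vanish in $\cO$ is enough. If $d\ge2$, isolated zeros are allowed.

\subsection{The graph}

For one or two obstacles, $\beta$ is the subdifferential of the indicator of $\bar I$ and $d\beta=0$ on $I$. If $f'=0$, then $R$ is the Green function of the heat operator in the random open set $\{X\in I\}$.

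For the logarithmic potential, $\beta(\sigma)=\log\frac{1+\sigma}{1-\sigma}$. The weight contains the factor $\exp(-2\int(1-y_r^2)^{-1}dr)$ and vanishes at a contact with $\pm1$. No separation of the state from $\pm1$ is needed. The case $\beta(\sigma)=-\sigma^{-\alpha}$, $\alpha>0$, is similar.

For $\beta=\operatorname{sign}$ there is no contact set, and $\Lambda$ is twice the local time at $0$.

\subsection{The cost functional}

Let $L=\int l(t,x(\xi),v)\,m(d\xi)+L_0(t,v)$ and $G=\int g(x(\xi))\,m(d\xi)$, with the regularity and growth required above. One may take for $m$ the Lebesgue measure, or a finite sum of Dirac masses at points outside $\Sigma$.

As a concrete case, take the obstacle $X\ge0$ and a distributed control: $U=\{v\in H:|v|\le1\}$ and $f=v(\xi)$, with a jointly measurable choice of representatives. Let
\[
J(u)=\frac12\,\E\int_0^T\big(|X(t)|_2^2+|u(t)|_2^2\big)\,dt .
\]
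Here $\beta_\lambda$ is concave, so \eqref{maxp} shows that $X$ is a convex function of $u$. As $X\ge0$, the cost is convex. By Theorems \ref{thm1} and \ref{thm2}(b), a control is optimal \emph{if and only if}
\[
u(t,\xi)=\max\{-1,\min\{1,-p(t,\xi)\}\}\qquad\text{a.e.}
\]

\section{The state at the singularities of the drift}\label{ssing}

In this section $h$ is an arbitrary forcing and $X=X[h]$. We use only Hypotheses \ref{hpW} and \ref{hpf}-1.

\subsection{Contacts}

The equation keeps its form under $X\mapsto-X$. It is therefore enough to prove the next two results for the endpoint $a=a_->-\infty$.

\begin{lemma}\label{nocontact}
If $t\in(0,T]$ and $\xi\in\cO\setminus\Sigma$, then $\mP(X(t,\xi)\in\partial I)=0$.
\end{lemma}

\begin{proof}
Let $N_\delta=W_A(t,\xi)-S(\delta)W_A(t-\delta)(\xi)$. By \eqref{WA} and \eqref{nondeg}, $N$ is a Brownian motion run with a continuous deterministic clock, which is at least $\delta/C$ for small $\delta$. The law of the iterated logarithm gives $\limsup_{\delta\downarrow0}N_\delta/\delta=+\infty$ a.s.

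Fix $\omega$ with $X(t,\xi)=a$; the constants below depend on $\omega$. Take $b\in I$. On some cylinder $[t-\delta_1,t]\times\ball(\xi,\varrho)$ we have $X<b$, hence $\beta_\lambda(X_\lambda[h])\le|\beta^0(b)|$ for small $\lambda$. For $\delta\le\delta_1$ consider
\[
w(r)=X_\lambda[h](r)-W_A(r)+S(r-t+\delta)W_A(t-\delta),\qquad r\in[t-\delta,t].
\]
This function is bounded uniformly in small $\lambda$ and $\delta$. It equals $X_\lambda[h]$ at time $t-\delta$, and $\square w\ge-C$ on the cylinder. Apply \eqref{FK}, stopping at time $t-\delta$ or at the exit from the ball. The exit has probability $O(\delta)$. Letting $\lambda\to0$ we find $X(t,\xi)-N_\delta\ge a-C\delta$, that is, $N_\delta\le C\delta$. So $\omega$ lies in a null set.
\end{proof}

\begin{prop}\label{robust}
Let $a\in\partial I$, and let $\Gamma\subset(0,T]\times(\cO\setminus\Sigma)$ be compact and deterministic. For almost every $\omega$ such that $X=a$ at some point of $\Gamma$, the following holds. For every $N$ there are $z\in\Gamma$ and $\delta>0$ such that
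\[
X[h'](z)=a\qquad\text{for all }h'\in L^\infty(Q)\text{ with }\|h'\|\le N\text{ and }\|X[h']-X\|\le\delta .
\]
\end{prop}

\begin{proof}
It suffices to fix an integer $N$ and work on the event $\{\|h\|\le N\}$. By truncating $h$ we may assume that this event is $\Omega$. By compactness we may assume that $\Gamma\subset(0,T]\times\ball(\xi_0,\varrho)$ for a good ball. Let $g=Bk$ be bounded, with $g\ge1$ on $\ball(\xi_0,2\varrho)$.

\emph{Step 1: a barrier.} Choose a smooth $\psi$ with $0\le\psi\le1$, equal to $0$ on $\ball(\xi_0,\varrho)$ and to $1$ outside $\ball(\xi_0,2\varrho)$. Put $\mu=N+2$ and $C_1=\mu(1+|g|_\infty)$. Choose $\delta_1>0$ with $\delta_1C_1|\Delta\psi|_\infty\le1$. For $\rho,\delta\ge0$ define
\[
w_{\rho,\delta}(r,\xi)=\big(\delta-(r-\rho)\big)^++C_1(r-\rho)\psi(\xi),\qquad \rho\le r\le\rho+\delta_1 .
\]
Then
\begin{equation}\label{barrier}
\square w_{\rho,\delta}\ge-2+C_1\psi\ge N-\mu g .
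\end{equation}
Indeed, $N-\mu g\le-2$ on $\ball(\xi_0,2\varrho)$, and outside this ball $-2+C_1\psi=N+\mu|g|_\infty$. Moreover $w_{\rho,\delta}(r,\xi)=0$ if $\xi\in\ball(\xi_0,\varrho)$ and $r\ge\rho+\delta$. Splitting $\Gamma$ into finitely many pieces, we may assume that its time coordinates differ by at most $\delta_1/2$.

\emph{Step 2: stopping before the contact.} The process
\[
\Theta(r)=\min_{\xi\in\bar\cO}\big\{X(r,\xi)-a+\operatorname{dist}((r,\xi),\Gamma)\big\}
\]
is continuous, adapted and nonnegative. It vanishes exactly at the times of contacts in $\Gamma$. Put
\[
\rho_j=\inf\{r:\Theta(r)\le1/j\}\wedge T,\qquad A_j=\{\Theta(\rho_j)\le1/j\}\in\F_{\rho_j}.
\]
The events $A_j$ decrease to the event $A$ that $X=a$ somewhere on $\Gamma$. Take $j$ so large that $1/j$ is smaller than $\delta_1/2$ and than all the time coordinates of $\Gamma$. Then there is no contact in $\Gamma$ up to and including time $\rho_j$. On $A_j$, the set $\Gamma$ is contained in $\{r\le\rho_j+\delta_1\}$.

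Define
\[
X_j^\pm=X\big[h\,1_{\{r\le\rho_j\}}\pm\mu g\,1_{\{r>\rho_j\}}\big],\qquad A_j^\pm=A_j\cap\{X_j^\pm>a\text{ on }\Gamma\}.
\]
Both processes agree with $X$ up to time $\rho_j$. After that time, $-\mu g-h\le N-\mu g$. So Lemma \ref{phi}(ii) and \eqref{barrier} give $X_j^-\le X+w_{\rho_j,0}$ until time $(\rho_j+\delta_1)\wedge T$. Hence $X_j^-$ touches $a$ on $\Gamma$ whenever $X$ does, and
\[
\mP(A_j^-)\le\mP(A_j\setminus A)\to0 .
\]

\emph{Step 3: changing the sign.} Let $\tilde W(r)=W(r)+2\mu(r-\rho_j)^+k$, and let $\tilde\mP$ be the Girsanov measure under which $\tilde W$ is a cylindrical Wiener process. It agrees with $\mP$ on $\F_{\rho_j}$, and $\tilde\E[(d\mP/d\tilde\mP)^2]\le e^{4\mu^2|k|^2T}$. The stochastic convolution of $\tilde W$ is $W_A+2\mu\,S*(g1_{\{r>\rho_j\}})$.

The process $X_j^-$ is a measurable function of the stochastic convolution of $W$ and of the $\F_{\rho_j}$-measurable pair $(\rho_j,S*(h1_{\{r\le\rho_j\}}))$. The process $X_j^+$ is the same function, with $\tilde W$ in place of $W$. Given $\F_{\rho_j}$, the law of $\tilde W$ under $\tilde\mP$ equals that of $W$ under $\mP$. Hence $\tilde\mP(A_j^+)=\mP(A_j^-)$, and by the Cauchy--Schwarz inequality
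\[
\mP(A_j^+)\le e^{2\mu^2|k|^2T}\,\mP(A_j^-)^{1/2}\to0 .
\]

\emph{Step 4: conclusion.} By Step 3, for almost every $\omega\in A$ there are $j$ and $z=(r,\xi)\in\Gamma$ with $X_j^+(z)=a$. Necessarily $\rho_j<r\le\rho_j+\delta_1$. Put $\delta=r-\rho_j$, and let $h'$ be as in the statement. At time $\rho_j$ we have $X[h']-X_j^+\le\delta$. After that time the forcings differ by $h'-\mu g\le N-\mu g$. Lemma \ref{phi}(ii) and \eqref{barrier} give
\[
a\le X[h'](z)\le X_j^+(z)+w_{\rho_j,\delta}(z)=a .\qedhere
\]
\end{proof}

\subsection{Local times along a curve}

\begin{lemma}\label{averaging}
Let $\hat y$ be a measurable adapted real process on $[r_1,r_2]\subset[0,T]$. Suppose that for each $t$, almost surely,
\[
\hat y_t=y^0_t+\int_{r_1}^tb(t,r)\,dr+\int_{r_1}^t\langle\kappa(t,r),dW(r)\rangle_K .
\]
Here $y^0_t$ is $\F_{r_1}$-measurable, $b(t,\cdot)$ is progressive with $|b|\le C_0$, and $\kappa(t,\cdot)$ is deterministic and square integrable with $|\kappa|_K\ge1/C_0$. Then, for all bounded integrable Borel functions $\psi$, all $\delta\in\R$ and all $j\ge1$,
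\[
\Big\|\sup_{t\in[r_1,r_2]}\Big|\int_{r_1}^t\big[\psi(\hat y_r+\delta)-\psi(\hat y_r)\big]dr\Big|\,\Big\|_{L^j(\Omega)}\le C\,|\psi|_1\,|\delta|^{1/8},
\]
where $C$ depends only on $C_0$, $T$ and $j$.
\end{lemma}

\begin{proof}
Fix $s<t$. For $r\le t$ let $\zeta_r$ be the right-hand side of the formula for $\hat y_t$, with both integrals stopped at $r$. Thus $\zeta$ is a semimartingale and $\zeta_t=\hat y_t$. Girsanov's theorem, with the bounded shift $b\kappa/|\kappa|^2$, makes $\zeta_r$ conditionally Gaussian given $\F_s$, with variance at least $(r-s)/C_0^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{L2}
\E\big[|\varphi(\zeta_r)|\;\big|\;\F_s\big]\le C\,(r-s)^{-1/4}|\varphi|_2,\qquad s<r\le t,\ \varphi\in L^2(\R).
\end{equation}
Let $P_v$ be the convolution with the centered Gaussian law of variance $v$, and put $v(r)=\int_r^t|\kappa(t,r')|^2dr'\ge(t-r)/C_0^2$. For $\varphi\in C_c^\infty(\R)$, apply It\^o's formula to $P_{v(r)}\varphi(\zeta_r)$ and use \eqref{L2}. We obtain
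\[
\big|\E[\varphi(\hat y_t)\mid\F_s]\big|\le|P_{v(s)}\varphi|_\infty+C\int_s^t(r-s)^{-1/4}\,|(P_{v(r)}\varphi)'|_2\,dr .
\]
By Young's inequality, $|P_v\psi|_\infty\le Cv^{-1/2}|\psi|_1$ and $|(P_v\psi)'|_2\le Cv^{-3/4}|\psi|_1$. For $\varphi=\psi(\cdot+\delta)-\psi$, both bounds gain the factor $\min(1,|\delta|v^{-1/2})\le|\delta|^{1/4}v^{-1/8}$. Hence
\begin{align*}
\big|\E[\psi(\hat y_t)\mid\F_s]\big|&\le C\,|\psi|_1\,(t-s)^{-1/2},\\
\big|\E[\varphi(\hat y_t)\mid\F_s]\big|&\le C\,|\psi|_1\,|\delta|^{1/4}(t-s)^{-5/8}.
\end{align*}
By \eqref{L2} and approximation in $L^1\cap L^2$, these bounds extend to bounded integrable $\psi$. The first one then applies also to $|\varphi|$.

Put $\mathcal A_t=\int_{r_1}^t\varphi(\hat y_r)\,dr$ and $\mathcal A=\mathcal A_{r_2}$. The two bounds give
\[
\E[(\mathcal A-\mathcal A_s)^2\mid\F_s]=2\,\E\Big[\int_s^{r_2}\varphi(\hat y_r)\,\E[\mathcal A-\mathcal A_r\mid\F_r]\,dr\;\Big|\;\F_s\Big]\le C|\psi|_1^2|\delta|^{1/4}=:\theta^2 .
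\]
So the continuous martingale $N_s=\E[\mathcal A\mid\F_s]$ satisfies $|N_s-\mathcal A_s|\le\theta$ and $\E[(N_{r_2}-N_s)^2\mid\F_s]\le\theta^2$ for all $s$. By the John--Nirenberg inequality for BMO martingales \cite[Chapter 2]{Ka}, the latter bound implies $\|\sup_s|N_s-N_{r_1}|\,\|_{L^j(\Omega)}\le C_j\theta$. The lemma follows.
\end{proof}

\begin{prop}\label{loctime}
Let $0<s<t\le T$, and let $\gamma:[s,t]\to\cO\setminus\Sigma$ be continuous and deterministic. Put $y_r=X(r,\gamma_r)$ and $A=\{y([s,t])\subset I\}$.
\begin{enumerate}
\item[(i)] Almost surely on $A$, the path $y$ has occupation densities $\ell^a_r$ on $[s,r]$ that are jointly continuous in $(a,r)$. In particular $\Lambda_{r,t}(y)=\int_I(\ell_t^a-\ell^a_r)\,d\beta(a)$ is finite and continuous in $r$.
\item[(ii)] Let $\lambda_n\to0$, and let $h^n$ be forcings such that, almost surely, $\sup_n\|h^n\|<\infty$ and $\|X_{\lambda_n}[h^n]-X\|\to0$. Put
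\[
X^{n,\theta}=(1-\theta)X_{\lambda_n}[h]+\theta X_{\lambda_n}[h^n],\qquad c_n=\int_0^1\beta'_{\lambda_n}(X^{n,\theta})\,d\theta .
\]
Then, in probability on $A$,
\[
\sup_{r\in[s,t]}\Big|\int_r^tc_n(r',\gamma_{r'})\,dr'-\Lambda_{r,t}(y)\Big|\to0 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
For (i) alone, take $h^n=h$ and $\lambda_n=1/n$ in what follows.

\emph{Step 1: localization.} Fix a countable family of good balls whose interiors form a base of $\cO\setminus\Sigma$. Call $\mathcal C=[r_1,r_2]\times\ball(\xi_0,2\varrho)$ a \emph{box} if:
\begin{itemize}
\item $\ball(\xi_0,\varrho)$ belongs to the family and contains $\gamma([r_1,r_2])$;
\item $r_1,r_2\in[s,t]$ are rational or equal to $s$ or $t$, and $r_2-r_1\le\delta_0$, with $\delta_0$ as in \eqref{nondeg}.
\end{itemize}
There are countably many boxes. For each $\omega\in A$, the interval $[s,t]$ is partitioned by the time intervals of finitely many boxes on which $X$ takes values in $I$. Both assertions are additive in time. So it suffices to prove them on the time interval of one box $\mathcal C$, on the event
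\[
A'=\{X(\mathcal C)\subset\operatorname{int}I_0\}\cap\{\|W_A\|\le N,\ \|h\|\le N,\ \sup\nolimits_n\|h^n\|\le N\},
\]
where $N$ is fixed and $I_0\subset I$ is a compact interval. Let $A_n$ be the part of $A'$ on which $X^{n,0}$ and $X^{n,1}$ map $\mathcal C$ into $I_0$. Then $1_{A_n}\to1_{A'}$ a.s.

\emph{Step 2: a uniform estimate.} Fix $n$ and $\theta$, and put $w=X^{n,\theta}-W_A$. On $A_n$, both $w$ and $\square w$ are bounded on $\mathcal C$ by a constant independent of $n$, $\theta$ and $\omega$. This follows from $|\beta_\lambda|\le\sup_{I_0}|\beta^0|$ on $I_0$.

Apply \eqref{FK} at the point $(r,\gamma_r)$, stopping at time $r_1$ or at the exit from $\ball(\gamma_r,\varrho)$. Let $S^\varrho$ be the killed semigroup of this ball. Starting from the center, the exit time has a bounded density $k_\varrho$, and the exit point is uniform and independent of it. Therefore
\begin{gather*}
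w(r,\gamma_r)=S^\varrho(r-r_1)w(r_1)(\gamma_r)+\int_{r_1}^rb(r,r')\,dr',\\
b(r,r')=S^\varrho(r-r')\big[(\square w)(r')\big](\gamma_r)+k_\varrho(r-r')\,\bar w(r,r'),
\end{gather*}
where $\bar w(r,r')$ is the mean of $w(r',\cdot)$ over $\partial\ball(\gamma_r,\varrho)$. The process $b(r,\cdot)$ is progressive, and $|b|\le C_0$ on $A_n$ for a constant $C_0$.

Truncate $b$ at $\pm C_0$ and add $W_A(r,\gamma_r)$. By \eqref{WA} and \eqref{nondeg}, the resulting process satisfies the assumptions of Lemma \ref{averaging}, with constants independent of $n$ and $\theta$. On $A_n$ it coincides with $X^{n,\theta}(r,\gamma_r)$. Write
\[
\mathcal T^{n,\theta}\psi=1_{A_n}\int_{r_1}^{\cdot}\psi(X^{n,\theta}(r,\gamma_r))\,dr,\qquad \mathcal T\psi=1_{A'}\int_{r_1}^{\cdot}\psi(y_r)\,dr,
\]
and let $\|\cdot\|_{(j)}$ be the norm of $L^j(\Omega;C([r_1,r_2]))$. Let $\varphi_\delta$ be a smooth probability density supported in $[-\delta,\delta]$. Lemma \ref{averaging}, and an average over translations, give
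\begin{equation}\label{T}
\big\|\mathcal T^{n,\theta}\big(\psi(\cdot\pm\delta)-\psi\big)\big\|_{(j)}+\big\|\mathcal T^{n,\theta}(\psi*\varphi_\delta-\psi)\big\|_{(j)}\le C_j\,|\psi|_1\,\delta^{1/8}.
\end{equation}
By Fatou's lemma, \eqref{T} also holds for $\mathcal T$ when $\psi$ is continuous.

\emph{Step 3: proof of (i).} Put $\ell^{a,\delta}=\mathcal T\varphi_\delta(\cdot-a)$. Comparing both $\varphi_\delta$ and $\varphi_{\delta'}$ with $\varphi_\delta*\varphi_{\delta'}$, we see from \eqref{T} that $\ell^{a,\delta}$ converges in $\|\cdot\|_{(j)}$ as $\delta\to0$, uniformly in $a$. The limit satisfies $\|\ell^a-\ell^{a'}\|_{(j)}\le C_j|a-a'|^{1/8}$. Kolmogorov's criterion with $j>8$ gives a jointly continuous version. Letting $\delta\to0$, we obtain $\int\psi(a)\ell^a\,da=\mathcal T\psi$ for a countable dense set of $\psi\in C_c(\R)$, hence for all of them.

\emph{Step 4: proof of (ii).} Choose a nonnegative $\chi\in C_c(I)$ equal to $1$ on $I_0$, and put $\psi_n=\chi\beta'_{\lambda_n}$. These functions are bounded in $L^1$, and $\psi_n(a)\,da\to\chi\,d\beta$ weakly. On $A_n$, the integral of $c_n$ along $\gamma$ from $r_1$ equals $\int_0^1\mathcal T^{n,\theta}\psi_n\,d\theta$. By \eqref{T}, replacing $\psi_n$ by $\psi_n*\varphi_\delta$ changes it by at most $C\delta^{1/8}$ in $\|\cdot\|_{(1)}$, uniformly in $n$.

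For fixed $\delta$, the functions $\psi_n*\varphi_\delta$ converge uniformly to $\psi^\delta=(\chi\,d\beta)*\varphi_\delta$. Also $X^{n,\theta}\to X$ uniformly, and uniformly in $\theta$. So the modified integral converges almost surely, uniformly in time, to $\mathcal T\psi^\delta=\int\psi^\delta(a)\ell^a\,da$. By (i), this tends uniformly to $\int_I\ell^a\,d\beta(a)$ as $\delta\to0$.
\end{proof}

\section{Spike variation method}\label{sspike}

In this section we prove Theorem \ref{thm2}. The growth of $f$ and \eqref{stab} give
\begin{equation}\label{size}
|\delta^\eps F(r)|_\infty\le\Xi\,\big(1_{[s,s+\eps]}(r)+\eps\big),\qquad \|X^\eps-X\|+\sup_Q|Y^\eps|\le\Xi\,\eps .
\end{equation}
It suffices to argue along a sequence $\eps_n\to0$, and we write the index $n$ in place of $\eps_n$. Fix $t\in(0,T]$ and $\xi\in\cO\setminus\Sigma$, and abbreviate $\bE=\bE^{t,\xi}$.

\medskip
\noindent\emph{Step 1: representation of the increment.} We have $X=X[h]$ and $X^n=X[h^n]$, where $h=F(\cdot,X,u)$ and $h^n=F(\cdot,X^n,u^n)+\eps_n\phi$. These forcings are bounded by $\Xi$, and
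\[
h^n-h=a_n(X^n-X)+\delta^nF,\qquad a_n=\int_0^1f'\big(\cdot,X+\theta(X^n-X),u^n\big)\,d\theta .
\]
Note that $a_n\le c$ and $|a_n|\le\Xi$. Choose deterministic numbers $\lambda_n\to0$ so that
\[
e_n=\|X_{\lambda_n}[h]-X\|+\|X_{\lambda_n}[h^n]-X^n\|
\]
satisfies $\mP(e_n>\eps_n^2)\le2^{-n}$. Then $e_n/\eps_n\to0$ a.s., and the assumptions of Proposition \ref{loctime}(ii) hold. With $c_n\ge0$ as defined there, the function $D_n=X_{\lambda_n}[h^n]-X_{\lambda_n}[h]$ solves
\[
\square D_n=(a_n-c_n)D_n+\delta^nF+a_n(X^n-X-D_n),\qquad\|X^n-X-D_n\|\le e_n .
\]
For fixed $\omega$, let $\tau_n$ be the time at which the backward path $(r,\gamma_r)$ enters the closed set
\[
\partial_pQ\cup\{X^n=X\in\partial I\}.
\]
On this set $X^n=X$, so $|D_n|\le e_n$ there. Formula \eqref{FK}, stopped at $\tau_n$, gives
\begin{equation}\label{repr}
\Big|X^n(t,\xi)-X(t,\xi)-\bE\int_0^tM_r^n\,\delta^nF(r,\gamma_r)\,dr\Big|\le\Xi\,e_n ,
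\end{equation}
where
\[
M^n_r=1_{\{r>\tau_n\}}\exp\int_r^t(a_n-c_n)(r',\gamma_{r'})\,dr'\in[0,e^{cT}].
\]

\medskip
\noindent\emph{Step 2: convergence of the weights.} We claim that
\begin{equation}\label{weights}
\E\,\bE\,|M_r^n-M_{r,t}|\to0\qquad\text{locally uniformly in }r\in(0,t).
\end{equation}
Let $r_n\to r\in(0,t)$. By Fubini's theorem and dominated convergence, it is enough to show that $M^n_{r_n}-M_{r_n,t}\to0$ in $\mP$-probability for $\bP^{t,\xi}$-almost every fixed path $\gamma$. Almost every path has $\tau_\cO\ne r$ and, by Hypothesis \ref{hppolar}, avoids $\Sigma$.

If $\tau_\cO>r$, both weights vanish for large $n$. Suppose that $\tau_\cO<r$, and put $y_{r'}=X(r',\gamma_{r'})$. By Lemma \ref{nocontact}, $y_r\in I$ a.s. So almost surely one of the following two events occurs.

\emph{The path $y$ reaches $\partial I$ in $(r,t]$.} Then it does so in $[r',t]$ for some rational $r'\in(r,t)$. Apply Proposition \ref{robust} to the graph of $\gamma$ over $[r',t]$, with $N\ge\max\{\|h\|,\sup_n\|h^n\|\}$. Since $\|X^n-X\|\to0$, for large $n$ the functions $X^n$ and $X$ take the same value in $\partial I$ at a point of this graph. Thus $\tau_n\ge r'>r_n$ for large $n$, and both weights vanish.

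\emph{The path $y$ stays in $I$ on $[r,t]$.} Then it does so on $[r',t]$ for some rational $r'\in(\tau_\cO,r)$. Hence $\tau_n\le r'<r_n$ for large $n$. Since $u^n=u$ outside a time interval of length $\eps_n$, dominated convergence gives
\[
\int_{r_n}^t\big|a_n(r'',\gamma_{r''})-f'(r'',\gamma_{r''},y_{r''},u(r''))\big|\,dr''\to0 .
\]
By Proposition \ref{loctime}(ii) on $[r',t]$, the integral of $c_n$ along $\gamma$ over $[r_n,t]$ differs from $\Lambda_{r_n,t}(y)$ by a quantity that tends to $0$ in probability on this event. This proves \eqref{weights}.

\medskip
\noindent\emph{Step 3: proof of (a).} By definition, $Y^n(t,\xi)=\bE\int_0^tM_{r,t}\,\delta^nF(r,\gamma_r)\,dr$. From \eqref{size} and \eqref{repr},
\[
\frac{|X^n-X-Y^n|(t,\xi)}{\eps_n}\le\Xi\,\Big[\frac{e_n}{\eps_n}+\int_0^t\Big(\frac{1_{[s,s+\eps_n]}(r)}{\eps_n}+1\Big)\bE\,|M^n_r-M_{r,t}|\,dr\Big].
\]
The spike contributes only if $s<t$, and then it lies in a fixed compact subset of $(0,t)$ for large $n$. So the bracket tends to $0$ in probability, by \eqref{weights}. The left-hand side is bounded by $\Xi$ in view of \eqref{size}. Hence it tends to $0$ in every $L^j(\Omega)$.

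\medskip
\noindent\emph{Step 4: proof of (b).} Write $L_x(t)=D_xL(t,X(t),u(t))$ and $G_x=D_xG(X(T))$. By \eqref{size} and the growth of $D_xL$,
\[
\big|L(t,X^n(t),u^n(t))-L(t,X^n(t),u(t))-\delta^nL(t)\big|\le\Xi\,\eps_n\,1_{[s,s+\eps_n]}(t).
\]
Fr\'echet differentiability at $X$, \eqref{size} and dominated convergence then give
\[
J^n-J(u)=\E\int_0^T\big[\delta^nL(t)+\langle L_x(t),X^n(t)-X(t)\rangle\big]dt+\E\langle G_x,X^n(T)-X(T)\rangle+o(\eps_n),
\]
where the brackets denote integration against a measure.

The quotient $(X^n-X-Y^n)/\eps_n$ is bounded by $\Xi$. By (a) and $m(\Sigma)=0$, it tends to $0$ in measure for $\mP\otimes dt\otimes m$, and at time $T$ for $\mP\otimes m$. The densities of $L_x$ and $G_x$, multiplied by $\Xi$, are integrable for these measures. So we may replace $X^n-X$ by $Y^n$, with an error $o(\eps_n)$. Finally, Fubini's theorem and the adaptedness of $\delta^nF$ give
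\[
\E\int_0^T\langle L_x,Y^n\rangle\,dt+\E\langle G_x,Y^n(T)\rangle=\E\int_0^T\langle\pi,\delta^nF\rangle\,dt=\E\int_0^T\langle p,\delta^nF\rangle\,dt .
\]
This completes the proof of Theorem \ref{thm2}. \qed

\section{Proof of Theorem \ref{thm1}}\label{sproof}

Fix $v\in U$ and put
\[
\Theta(t)=\cH(t,X(t),v,p(t))-\cH(t,X(t),u(t),p(t)).
\]
This process is progressive and integrable. Define the control $\tilde u$ to be $v$ where $\Theta<0$ and $u$ elsewhere. Apply Theorem \ref{thm2}(b) with $\phi=0$. By optimality, for every $s\in(0,T)$,
\[
0\le J(u^\eps)-J(u)=-\int_s^{s+\eps}\E\,\Theta(t)^-\,dt+o(\eps).
\]
Lebesgue's differentiation theorem gives $\E\,\Theta(s)^-=0$ for almost every $s$. Thus the inequality in \eqref{smp} holds almost everywhere, simultaneously for all $v$ in a countable dense subset of $U$.

The map $v\mapsto F(t,X(t),v)$ is bounded in $L^\infty(\cO)$ and continuous in $H$, and $p(t)\in L^1(\cO)$. Hence $\cH$ is continuous in $v$, and \eqref{smp} follows for all $v\in U$. \qed

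\section{Degenerate noise and the proof of Theorem \ref{thm3}}\label{ssharp}

Choose $g\in C^\infty(\R^d)$ with $g\ge0$ and $\{g>0\}=\cO\setminus\Sigma_0$. Let $W$ be a real Brownian motion and $Bk=kg$, so that $\Sigma=\Sigma_0$. Let $\beta$ be the subdifferential of the indicator of $[0,\infty)$. Put
\[
\vartheta=\inf\{t:|W(t)|=\tfrac12\}\wedge T,\qquad x_0=g,\qquad U=\{0,1\},\qquad f=v-\big(1+W(t\wedge\vartheta)\big)\Delta g(\xi).
\]
By \eqref{finite} and $S(\cdot)g=g+S*\Delta g$, we have on $[0,\vartheta]$, for every control $u$,
\[
S(\cdot)x_0+W_A+S*F=(1+W)g+S*u\ge0 .
\]
Since $\beta_\lambda=0$ on $[0,\infty)$, this function is the state on $[0,\vartheta]$. For $u\equiv0$ the contact set in $\cO$ is $\Sigma_0$ at every time $t\le\vartheta$.

Put $\cO_0=\cO$ and $\cO_1=\cO\setminus\Sigma_0$. For $i=0,1$ let $\alpha^i$ be a bounded progressive version of
\[
\alpha^i(s)=\E\Big[\int_s^T1_{\{t<\vartheta\}}\int_\cO g(\xi)\,\bP^{t,\xi}\big(\gamma([s,t])\subset\cO_i\big)\,d\xi\,dt\;\Big|\;\F_s\Big].
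\]
Clearly $\alpha^1\le\alpha^0$. The set $\Sigma_0$ contains a nonpolar compact set, and this set has a regular point \cite[Chapter 2]{PS}. From starting points near the regular point, Brownian motion hits $\Sigma_0$ in a short time, before leaving $\cO$, with positive probability. Since $S_t(\xi,\eta)>0$ on $\cO\times\cO$, for all $\xi\in\cO$ and $s<t$ the path $\gamma$ has positive probability of hitting $\Sigma_0$ while staying in $\cO$ during $[s,t]$. As $g\not\equiv0$, it follows that $\alpha^1(s)<\alpha^0(s)$ a.s. on $\{s<\vartheta\}$.

Take $G=0$ and
\[
L(t,x,v)=1_{\{t<\vartheta\}}\int_\cO x\,g\,d\xi-\tfrac12\big(\alpha^0(t)+\alpha^1(t)\big)\,v .
\]
Hypothesis \ref{hpL} holds with $m=g\,d\xi$. By Fubini's theorem, for every control $u$,
\[
J(u)-J(0)=\E\int_0^T\Big(\alpha^0-\frac{\alpha^0+\alpha^1}2\Big)u\,ds\ge0 .
\]
So $u\equiv0$ is optimal. For this control and $t<\vartheta$, the weight $M_{s,t}$ is the indicator of $\{\gamma([s,t])\subset\cO_1\}$. Hence $\langle p(s),1\rangle=\alpha^1(s)$, and
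\[
\cH(s,X(s),1,p(s))-\cH(s,X(s),0,p(s))=\tfrac12\big(\alpha^1(s)-\alpha^0(s)\big)<0\qquad\text{on }\{s<\vartheta\}.
\]
This set has positive measure, so \eqref{smp} fails. \qed

\begin{remark}
In this example the state rests on the obstacle along $\Sigma_0$ without being pushed, which is the biactive situation of the deterministic theory. The case $B=0$ is the same example with $g=0$ in the equation and the weight $1$ in place of $g$ in $L$ and $\alpha^i$. Then $X\equiv0$, and the perturbations $\phi=1$ and $\phi=-1$ give $X^\eps=\eps\,S*1$ and $X^\eps=0$. So there is no linear derivative. Theorem \ref{thm3} concerns the adjoint process \eqref{adjoint}; it does not rule out weaker conditions with an unidentified multiplier.
\end{remark}

\end{document}
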